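\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mZ}{\underline{\Z}}
\newcommand{\mF}{\underline{\F}}
\newcommand{\mR}{\underline{R}}
\newcommand{\MUR}{MU_{\mathbb R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Map}{Map}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The hyperreal dual Steenrod algebra without slices]{The hyperreal dual Steenrod algebra\\ without slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Hill--Hopkins computation of the dual Steenrod algebra relative to \(MU^{((G))}\), for \(G=C_{2^n}\). The proof uses neither twisted monoid rings nor the slice filtration, and it does not assume the Reduction Theorem. That theorem is obtained along the way, by inverting the power series \(z+tz^2\).
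\end{abstract}

\maketitle

\section{Introduction}

Let \(G=C_{2^n}\) and let \(\Xi=N_{C_2}^G\MUR\). The Thom class makes \(H\mZ\) a \(G\)-commutative \(\Xi\)-algebra, and the smash square of \(H\mZ\) over \(\Xi\) is the relative dual Steenrod algebra. Hill and Hopkins determined it as follows \cite[Theorems 1.3 and 1.4]{HH}. Here \(\rho\) is the regular representation of \(C_2\).

\begin{theorem}\label{thm:integral}
Let \(\mR\) be any \(\mZ\)-algebra. As \(H\mR\)-modules,
\[
H\mR\otimes_{\Xi}H\mZ\simeq H\mR\otimes\Sigma^\infty_+\Big(\prod_{i\geq1}\Map^{C_2}\big(G,S^{i\rho+1}\big)\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:modtwo}
As \(H\mF_2\)-modules,
\[
H\mF_2\otimes_{\Xi}H\mF_2\simeq H\mF_2\otimes\Sigma^\infty_+\Big(S^1\times\prod_{i\geq1}\Map^{C_2}\big(G,S^{i\rho+1}\big)\Big).
\]
\end{theorem}

Their proof starts from the Reduction Theorem of Hill--Hopkins--Ravenel \cite[Theorem 6.5]{HHR}, which presents \(H\mZ\) as a quotient of \(\Xi\) by a twisted monoid ring. It then identifies that ring with a loop space, trivializes its action on \(H\mZ\), and evaluates a bar construction. The Reduction Theorem carries most of the weight. It is proved in \cite[\S7]{HHR} by an induction on the order of the group which uses the slice tower of \(\Xi\) for proper subgroups. The case \(n=1\) goes back to Hu--Kriz \cite{HK}.

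We simplify both steps. In Section~\ref{sec:koszul} we form a Koszul module \(M\), a tensor product of norms of cofibers, with a map \(M\to H\mZ\). Over \(H\mZ\) each cofiber is that of a zero map, so \(H\mZ\otimes_\Xi M\) can be read off at once. This is done in Section~\ref{sec:additive}, and a reader content to quote the Reduction Theorem can stop there.

Sections~\ref{sec:geometric} and~\ref{sec:proof} prove directly that \(M\to H\mZ\) is an equivalence. For a nontrivial subgroup \(K\) we have \(\pi_*\Phi^KH\mZ=\F_2[b]\), and the problem is to reach the classes \(b^{2^{k-1}}\). A generator of \(K\) acts trivially on \(\Phi^KH\mZ\) for two different reasons, and comparing them gives an operator \(D\) of degree one. Modulo \(2\), the Real orientation becomes \(w=z+tz^2\), where \(t^2=b\), and
\[
Dw=t^2z^2=bw^2+b^2w^4+b^4w^8+\cdots.
\]
This identity produces all the required classes, for each \(K\) separately. There is no induction on the group and no spectral sequence.

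Several ingredients are borrowed. Taking generators from the change of coordinates between \(x\) and \(\gamma x\), testing on geometric fixed points, and reducing to the classes \(b^{2^{k-1}}\) by a count are all ideas of \cite[\S\S5, 7]{HHR}. Describing equivariant quotients by norms of cofibers goes back to \cite[\S2.4]{HHR}; see Carrick--Hill \cite{CH} and Quinn--Zhu \cite{QZ} for related descriptions. The operator \(D\) is the usual one attached to a circle action. What is new, as far as we know, is its use to replace the slice argument, together with the Hurewicz argument of Section~\ref{sec:proof}. The motivic analogue of the case \(n=1\) was proved with the Steenrod algebra by Hoyois \cite{Hoyois}, following Hopkins--Morel, and for certain fields with power operations by Tausendpfund \cite{Tau}. We do not revisit the multiplicative results or the spectral sequences of \cite{HH}.

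\subsection*{Notation}
We work with genuine equivariant spectra and suppress restriction functors. We write \(H=H\mZ\), we let \(\theta\colon\Xi\to H\) be the Thom class, a map of \(G\)-commutative rings, and we let \(I\) be its fiber. A \emph{special} integer is one of the form \(2^k-1\) with \(k\geq1\).

Fix a generator \(\gamma\) of \(G\). As \(G\) is abelian, \(\gamma\) acts on every \(G\)-spectrum by a natural equivariant automorphism, and on a \(G\)-commutative ring by a ring automorphism.

For a nontrivial subgroup \(K\) of index \(d\), put \(N^K=N_{C_2}^K\). We use the following formal properties \cite[\S2, Appendices A and B]{HHR}, \cite[\S9]{BH}.
\begin{enumerate}
\item The functor \(N^K\) is symmetric monoidal and preserves sifted colimits, hence relative tensor products. It preserves connective spectra and sends \(\Sigma^\infty_+X\) to \(\Sigma^\infty_+\Map^{C_2}(K,X)\).
\item A \(K\)-commutative ring \(E\) has a natural ring map \(N^KE\to E\), the counit.
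\item As a \(K\)-spectrum, \(N^GX\) is a tensor product of \(d\) copies of \(N^KX\). For a \(G\)-commutative ring, the counit is given on the \(j\)th copy, \(0\leq j<d\), by \(N^K\gamma^j\) followed by the counit for \(K\).
\item Geometric fixed points are symmetric monoidal, preserve colimits, and jointly detect equivalences. There is a natural symmetric monoidal equivalence \(\Phi^KN^K\simeq\Phi^{C_2}\).
\end{enumerate}

\section{Generators and Koszul modules}\label{sec:koszul}

\subsection{Generators}
Let \(x\) be the Real orientation of \(\Xi\) given by the unit \(\MUR\to\Xi\). By Araki's theorem \cite{Araki}, \cite[\S5]{HHR}, the \(C_2\)-equivariant \(\Xi\)-cohomology of \(\CP^\infty\) is a power series ring on \(x\), and likewise for its square. So \(x\) has a formal group law \(F\), and the other orientations \(\gamma^jx\) have expansions
\[
\gamma^jx=x+\sum_{i\geq1}c_{i,j}\,x^{i+1},\qquad c_{i,j}\in\pi^{C_2}_{i\rho}\Xi.
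\]
Let \(P\subseteq\pi^{C_2}_{*\rho}\Xi\) be the subring generated by the coefficients of \(F\) and the \(c_{i,j}\) with \(0<j<|G|/2\). By Quillen's theorem \cite{Quillen}, \cite[Part II]{Adams}, the underlying homotopy of \(\Xi\) is the universal ring with a formal group law and \(|G|/2-1\) strict changes of coordinate. Hence \(P\) restricts isomorphically onto this polynomial ring.

The element \(\gamma^{|G|/2}\) acts on \(\CP^\infty\) by conjugation, so \(\gamma^{|G|/2}x\) is a constant multiple of \([-1]_F(x)\). Restricting to \(\CP^1\) shows that the constant is \(-1\). It follows that \(P\) is stable under \(\gamma\) and contains every \(c_{i,j}\).

\begin{lemma}\label{lem:generators}
There are classes \(r_i\in P\) of degree \(i\rho\) such that
\[
P=\Z[\gamma^jr_i\mid i\geq1,\ 0\leq j<|G|/2]
\]
and such that, for \(i\) special and any \(d\geq1\),
\begin{equation}\label{eq:sum}
c_{i,d}\equiv r_i+\gamma r_i+\dots+\gamma^{d-1}r_i\quad\text{modulo decomposables in }P.
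\end{equation}
\end{lemma}

\begin{proof}
In degree \(2i\), the indecomposables of the underlying homology of \(\Xi\) are free of rank one over \(\Z[\gamma]/(\gamma^{|G|/2}-(-1)^i)\), on the coefficient \(m_i\) of the logarithm of \(F\). The Hurewicz map embeds the indecomposables of \(P\) as an ideal. Comparing logarithms shows that it sends \(c_{i,j}\) to \((1-\gamma^j)m_i\). By Milnor's description of the Hurewicz map for \(MU\) \cite[Part II]{Adams}, the ideal is therefore \((p,1-\gamma)\) if \(i+1\) is a power of a prime \(p\), and the unit ideal otherwise.

These ideals are principal. If \(p=2\), then \(i\) is odd and \(2=1-\gamma^{|G|/2}\), so \(1-\gamma\) generates. If \(p\) is odd, then \(i\) is even and \(1+\gamma+\dots+\gamma^{p-1}\) generates: it divides \(1-\gamma^p\), which divides \(1-\gamma\), and it is congruent to \(p\) modulo \(1-\gamma\). A generator of an ideal of finite index is not a zero divisor. So we may take for \(r_i\) any lift of a generator, and for special \(i\) we take \(r_i=c_{i,1}\). Then \eqref{eq:sum} says that \(1-\gamma^d=(1+\gamma+\dots+\gamma^{d-1})(1-\gamma)\).
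\end{proof}

\subsection{The Koszul module}
If \(X\) is a connective equivariant spectrum, then \([\Sigma X,H]=0\). Thus
\begin{equation}\label{eq:unique}
[X,I]\longrightarrow[X,\Xi]\quad\text{is injective for connective }X.
\end{equation}
For \(X=S^{i\rho}\) with \(i\geq1\) we also have \([X,H]=0\), so every \(r\in\pi_{i\rho}^{C_2}\Xi\) has a unique lift \(\tilde r\in\pi_{i\rho}^{C_2}I\). Equivalently, \(\theta\) extends uniquely to a \(C_2\)-equivariant module map \(\Xi/r\to H\) on the cofiber of multiplication by \(r\).

\begin{definition}
For a nontrivial subgroup \(K\), let
\[
\Xi/(K\cdot r)=\Xi\otimes_{N^K\Xi}N^K(\Xi/r).
\]
This module has a unit from \(\Xi\), and it maps to \(H\) by way of \(N^K(\Xi/r)\to N^KH\to H\). Let
\[
M=\bigotimes_{i\geq1}\Xi/(G\cdot r_i)
\]
be the colimit, along the units, of the finite tensor products over \(\Xi\). Multiplication in \(H\) gives a \(\Xi\)-module map \(\varphi\colon M\to H\).
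\end{definition}

\begin{theorem}\label{thm:reduction}
The map \(\varphi\) is an equivalence.
\end{theorem}

\begin{remark}
This is the Reduction Theorem, for our integral generators. Indeed, \(\Xi/r=\Xi\otimes_{\mathbb S[r]}\mathbb S\) for the free associative algebra \(\mathbb S[r]\), and norms preserve relative tensor products, so \(M\) is the twisted monoid quotient of \cite{HHR}. We will not use this identification.
\end{remark}

\section{The relative smash product}\label{sec:additive}

Granting Theorem~\ref{thm:reduction}, the main results follow by base change.

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Since \(\theta r_i=0\), the \(C_2\)-equivariant module \(H\otimes_\Xi\Xi/r_i\) is \(H\otimes\Sigma^\infty_+S^{i\rho+1}\), with unit given by the base point. Write \(N=N^G\). The ring map \(N\Xi\to\Xi\to H\) factors through \(NH\), so
\begin{align*}
H\otimes_\Xi\Xi/(G\cdot r_i)&\simeq H\otimes_{NH}N\big(H\otimes_\Xi\Xi/r_i\big)\\
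&\simeq H\otimes_{NH}\big(NH\otimes N\Sigma^\infty_+S^{i\rho+1}\big)
\simeq H\otimes\Sigma^\infty_+\Map^{C_2}(G,S^{i\rho+1}).
\end{align*}
Now tensor over \(i\). All fixed point spaces of the \(i\)th mapping space are \(i\)-connected, so the colimit of the finite products is equivalent to the infinite product. By Theorem~\ref{thm:reduction}, this proves the result for \(\mR=\mZ\). The general case follows by applying \(H\mR\otimes_H-\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modtwo}]
The left side is the cofiber of \(2\) on \(H\mF_2\otimes_\Xi H\). This is the zero map of \(H\mF_2\)-modules, so its cofiber is \((H\mF_2\otimes_\Xi H)\otimes\Sigma^\infty_+S^1\).
\end{proof}

\section{Geometric fixed points}\label{sec:geometric}

Fix a nontrivial subgroup \(K\), with index \(d\) and generator \(\kappa=\gamma^d\). Abbreviate \(N=N^K\) and \(\Phi=\Phi^K\), and put
\[
L=\Phi\Xi,\qquad Q=\Phi H,\qquad J=\Phi I.
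\]
Let \(\partial\colon\Sigma^{-1}Q\to J\) be the connecting map, which is \(L\)-linear.

\subsection{Norms of classes}
The counits give ring maps \(\Phi^{C_2}\Xi\to L\) and \(\Phi^{C_2}H\to Q\) commuting with \(\theta\), and hence a \(\Phi^{C_2}\Xi\)-linear map \(\Phi^{C_2}I\to J\). For a \(C_2\)-map \(y\) from \(X\) to \(\Xi\) or to \(I\), let \(\nu(y)\) be the resulting map from \(\Phi^{C_2}X\) to \(L\) or to \(J\). The operation \(\nu\) respects sums and products, and it takes degree \(i\rho\) to degree \(i\). For \(y\colon X\to\Xi\) we have \(\nu(y)=\Phi(Ny)\), where \(Ny\) denotes the composite \(NX\to N\Xi\to\Xi\).

We use the model \(\Phi E=(S^{\infty\sigma}\otimes E)^K\), where \(\sigma\) is the sign representation of \(K\). Identify \(\infty\sigma\) with \(\mathbb C^\infty\), and let \(\omega_s\) be multiplication by \(e^{\pi\sqrt{-1}s}\) for \(0\leq s\leq1\). Then \(\omega_1=\kappa\), and \(\kappa\otimes\kappa\) is the identity on fixed points. So the maps \((\omega_s\otimes\kappa)^K\) form a homotopy
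\begin{equation}\label{eq:natural}
\Phi(\kappa)\simeq1\colon\Phi E\to\Phi E,\qquad\text{natural in the \(K\)-spectrum }E.
\end{equation}
Since \(N(\kappa y)=\kappa\circ Ny\), it follows that \(\nu(\kappa y)=\nu(y)\) for \(y\colon X\to\Xi\).

\begin{lemma}\label{lem:L}
The ring \(\pi_*L\) is polynomial over \(\F_2\), with \(d-1\) generators in each special degree and \(d\) generators in every other positive degree. It is generated by the classes \(\nu(\gamma^jr_i)\) with \(i\geq 1\) and \(0\leq j<d\).
\end{lemma}

\begin{proof}
As a \(K\)-ring, \(\Xi\) is a tensor product of \(d\) copies of \(N\MUR\). Since \(\Phi^{C_2}\MUR=MO\), we have \(L\simeq MO^{\otimes d}\), and the orientation supplied by the \(j\)th factor is \(\nu(\gamma^jx)\).

By theorems of Thom and Quillen \cite{Quillen}, \(\pi_*MO\) is polynomial on one class in each positive non-special degree, and it is generated by the coefficients of its formal group law. Each further factor freely adjoins the coefficients of a change of coordinate, one in each positive degree. All these coefficients are the images under \(\nu\) of their Real counterparts, so \(\nu\colon P\to\pi_*L\) is onto. Now use Lemma~\ref{lem:generators} and \(\nu(\gamma^dr)=\nu(r)\).
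\end{proof}

\subsection{An operator of degree one}
The space of \(K\)-equivariant self-maps of \(H\) is discrete, and \(\kappa\) acts trivially on \(\underline\pi_0H=\mZ\). So there is an essentially unique homotopy \(h\colon\kappa\simeq1\) on \(H\). Then \(\Phi h\) and \eqref{eq:natural} are two null-homotopies of \(\Phi(\kappa)-1\) on \(Q\), and their difference is a map
\[
D\colon\Sigma Q\to Q.
\]
The same construction applies to \(Q'=\Phi H\mF_2\), compatibly with reduction modulo \(2\).

We compute \(D\) with chains. For \(A=\Z\) or \(\F_2\) and a pointed \(K\)-CW complex \(Z\), the spectrum \(Z\otimes H\underline A\) is represented by the \(\Omega\)-spectrum \(V\mapsto A[Z\wedge S^V]\) \cite{dS}. The homotopy of its fixed points is the homology of the invariant cellular chains \(\widetilde C_*(Z;A)^K\). The filtration of \(S^{\infty\sigma}\) by the spheres \(S^{j\sigma}\) has one fixed \(0\)-cell besides the base point, and two cells exchanged by \(\kappa\) in each positive dimension. Its invariant chain complex is
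\[
A\xleftarrow{\ 2\ }A\xleftarrow{\ 0\ }A\xleftarrow{\ 2\ }\cdots.
\]
Hence \(\pi_*Q'=\F_2[t]\), where \(t^j\) is the fundamental class of \(S^{j\sigma}\), and \(\pi_*Q=\F_2[b]\), where \(b\) reduces to \(t^2\). The Bockstein satisfies \(\beta t=1\).

In this model \(\kappa\) is the identity of \(H\underline A\) and \(h\) is constant, so \(D\) is induced by the loop \(\omega_s\). In particular \(D\) is \(H\F_2\)-linear on \(Q'\). The rotation fixes \(S^0\), and in half a turn the two rays of \(S^\sigma\) sweep out the two half-planes of \(S^{2\sigma}\). Therefore
\begin{equation}\label{eq:Dt}
D(1)=0,\qquad D(t)=t^2.
\end{equation}

Let \(w\in Q^1(\RP^\infty)\) be the image of the orientation \(\nu(x)\), so that \(Q^*(\RP^\infty)=Q_*[[w]]\).

\begin{lemma}\label{lem:Dw}
We have \(Dw=\sum_{k\geq1}b^{2^{k-1}}w^{2^k}\).
\end{lemma}

\begin{proof}
Reduction modulo \(2\) is injective on \(Q_*[[w]]\), so we may work in \(Q'\). Let \(z\) be the generator of \(H^1(\RP^\infty;\F_2)\). We claim that \(w=z+tz^2\).

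Let \(\rho_K\) be the regular representation of \(K\). The norm of \(x\) is a class of degree \(\rho_K\) on a \(K\)-space with fixed points \(\RP^\infty\). Restricting it to these fixed points factors \(w\) as
\[
\Sigma^\infty\RP^\infty\longrightarrow(S^{\rho_K}\otimes H\mF_2)^K\longrightarrow\Sigma Q'.
\]
The second map is \(H\F_2\)-linear, and is induced by a cellular \(K\)-map \(S^{\rho_K}\to\Sigma S^{\infty\sigma}\) of degree one on fixed points. The subgroup \(K'\) of index two acts trivially on the target, but fixes only the \(2\)-sphere \(S^{1+\sigma}\) in the source. A cell of dimension at least \(3\) thus has stabilizer properly contained in \(K'\), and the sum over its orbit maps to an even chain. So the second map is zero on \(\pi_j\) for \(j\geq3\).

Since \(w\) is an orientation, it follows that \(w=z+\epsilon tz^2\) with \(\epsilon\in\F_2\). Since \(w\) comes from \(Q\), we have \(0=\beta w=z^2+\epsilon z^2\). This proves the claim.

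Now \eqref{eq:Dt} gives \(Dw=(tz)^2\). Finally \(tw=tz+(tz)^2\), so the sum \(\sum_{k\geq1}(tw)^{2^k}\) telescopes to \((tz)^2\).
\end{proof}

\subsection{The connecting map}
The coefficients \(c_{i,d}\) of \(\kappa x\) are killed by \(\nu\), because \(\nu(\kappa x)=\nu(x)\). Their lifts to \(I\) need not be.

\begin{proposition}\label{prop:key}
For \(i=2^k-1\) we have \(\nu(\tilde c_{i,d})=\partial\big(b^{2^{k-1}}\big)\) in \(\pi_iJ\).
\end{proposition}

\begin{proof}
Regard \(x\) as a map \(X\to\Xi\), where \(X=S^{-\rho}\otimes\Sigma^\infty\CP^\infty\). This spectrum has cells \(S^{i\rho}\) with \(i\geq0\), so \(X\) and \(NX\) are connective. We lift the class
\[
N(\kappa x)-Nx=(\kappa-1)\circ Nx\colon NX\to\Xi
\]
to \(I\) in two ways.

First, \(\sum_i\tilde c_{i,d}\,x^{i+1}\) lifts \(\kappa x-x\) to \(I\). Such a lift amounts to a homotopy \(\theta\kappa x\simeq\theta x\). Its norm is a homotopy \(\theta N(\kappa x)\simeq\theta Nx\), that is, a lift of our class. By naturality of \(\Phi N\simeq\Phi^{C_2}\), the geometric fixed points of this lift are \(\sum_i\nu(\tilde c_{i,d})\,\nu(x)^{i+1}\).

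Second, the homotopy \(h\) lifts \(\kappa-1\colon\Xi\to\Xi\) to a \(K\)-map \(\delta\colon\Xi\to I\), and \(\delta\circ Nx\) is a lift of our class. The homotopy \eqref{eq:natural} makes \(\Phi(\kappa)-1\) null on \(L\) and on \(Q\), compatibly with \(\Phi\theta\). It therefore identifies \(\Phi\delta\) with \(\partial\circ D\circ\Phi\theta\), by the definition of \(D\). The geometric fixed points of the second lift are thus \(\partial Dw\).

The two lifts agree, by \eqref{eq:unique}. Lemma~\ref{lem:Dw} and the \(L\)-linearity of \(\partial\) now give
\[
\sum_{i\geq1}\nu(\tilde c_{i,d})\,\nu(x)^{i+1}=\sum_{k\geq1}\partial\big(b^{2^{k-1}}\big)\,\nu(x)^{2^k}
\]
in \(J^*(\RP^\infty)=J_*[[\nu(x)]]\). Compare coefficients.
\end{proof}

\section{The Koszul module is \texorpdfstring{\(H\mZ\)}{HZ}}\label{sec:proof}

Keep the notation of Section~\ref{sec:geometric}. By property (3) of the norm, the restriction of \(M\) to \(K\) is the tensor product of the modules \(\Xi/(K\cdot\gamma^jr_i)\) for \(i\geq1\) and \(0\leq j<d\). On each factor \(\varphi\) is the map constructed in Section~\ref{sec:koszul}, since the extension \(\Xi/\gamma^jr_i\to H\) is unique. Put \(u_{i,j}=\nu(\widetilde{\gamma^jr_i})\in\pi_iJ\), and let \(f_{i,j}=\nu(\gamma^jr_i)\) be its image in \(\pi_iL\). Then
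\[
\Phi M\simeq\bigotimes_{i\geq1,\ 0\leq j<d}L/f_{i,j},
\]
with the tensor product taken over \(L\). The map \(\Phi\varphi\) is the product of maps \(L/f_{i,j}\to Q\) under \(L\), which induce \(u_{i,j}\colon\Sigma^{i+1}L\to\Sigma J\) on the cofibers of the units. Let \(k_0=\tau_{\leq0}L\simeq H\F_2\), a commutative \(L\)-algebra.

\begin{lemma}\label{lem:count}
For every \(m\), the groups \(\pi_m\Phi M\) and \(\pi_mQ\) are finite of the same order.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:L}, omitting one suitable \(f_{i,j}\) in each special degree leaves a set of polynomial generators of \(\pi_*L\). The quotient of \(L\) by these is \(k_0\), on which the omitted classes act as zero. So
\[
\Phi M\simeq k_0\otimes\bigotimes_{k\geq1}\big(S^0\oplus S^{2^k}\big).
\]
By binary expansion, this has one copy of \(\F_2\) in each even degree \(m\geq0\) and nothing else, as does \(Q\).
\end{proof}

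We next show that the powers of \(b\) are hit after base change to \(k_0\). Let \(T\) be the commutative ring \(k_0\otimes_LQ\).

\begin{lemma}\label{lem:hit}
The image of \(\pi_*Q\to\pi_*T\) lies in the image of \(\pi_*(k_0\otimes_L\Phi M)\to\pi_*T\).
\end{lemma}

\begin{proof}
In the cofiber sequence \(k_0\to T\to k_0\otimes_L\Sigma J\), the first map is an isomorphism on \(\pi_0\), so the second is an isomorphism in positive degrees. For \(i\geq1\) we obtain a homomorphism
\[
s\colon\pi_iJ\longrightarrow\pi_{i+1}(k_0\otimes_L\Sigma J)\cong\pi_{i+1}T.
\]
It kills multiples of positive degree elements of \(\pi_*L\), and it sends \(\partial q\) to the image of \(q\in\pi_{i+1}Q\).

The module \(k_0\otimes_LL/f_{i,j}\) is free over \(k_0\) on two classes, which map to \(1\) and \(s(u_{i,j})\) in \(\pi_*T\). So the image of \(\pi_*(k_0\otimes_L\Phi M)\) is the span of the square-free monomials in the symbols \(s(u_{i,j})\).

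The homomorphism \(r\mapsto s\nu(\tilde r)\) kills decomposables of \(P\), since \(\nu(\widetilde{r'r})=\nu(r')\nu(\tilde r)\). For \(i=2^k-1\), Proposition~\ref{prop:key} and \eqref{eq:sum} therefore show that \(b^{2^{k-1}}\) maps to
\[
s\nu(\tilde c_{i,d})=s(u_{i,0})+\dots+s(u_{i,d-1}).
\]
Every power of \(b\) is a product of classes \(b^{2^{k-1}}\) with distinct \(k\). Its image is thus a sum of square-free monomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The underlying spectrum of \(M\) is the quotient of that of \(\Xi\) by the polynomial generators of Lemma~\ref{lem:generators}, so \(\varphi\) is an underlying equivalence. It remains to show, for each nontrivial \(K\), that the cofiber \(C\) of \(\Phi\varphi\) is zero.

Suppose not. The \(L\)-module \(C\) is connective, so it has a lowest nonzero homotopy group \(\pi_mC\). Since \(\pi_0L=\F_2\), the Hurewicz map \(\pi_mC\to\pi_m(k_0\otimes_LC)\) is an isomorphism. Its composite with \(\pi_mQ\to\pi_mC\) is zero by Lemma~\ref{lem:hit}. So the first map vanishes in the exact sequence
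\[
\pi_mQ\longrightarrow\pi_mC\longrightarrow\pi_{m-1}\Phi M\longrightarrow\pi_{m-1}Q\longrightarrow0.
\]
The surjection onto \(\pi_{m-1}Q\) is injective by Lemma~\ref{lem:count}. Hence \(\pi_mC=0\), a contradiction.
\end{proof}

\end{document}
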